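\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\qed{\hfill$\blacksquare$\bigskip}
\def\XX{{\bf X}}
\def\X{{\rm X}}
\def\LLT{{\rm LLT}}
\def\bLLT{{\bf LLT}}
\def\M{{\bf M}}
\def\WQSym{{\bf WQSym}}
\def\FQSym{{\bf FQSym}}
\def\QSym{{\it QSym}}
\def\PW{{\rm PW}}
\def\PC{{\rm PC}}
\def\asc{{\rm asc}}
\def\ev{{\rm ev}}
\def\hor{{\rm hor}}
\def\ver{{\rm ver}}
\def\sk{{\rm sk}}
\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\SG{{\mathfrak S}}
\def\HH{{\mathcal H}}

\title{Noncommutative LLT polynomials and chordal graphs}
\author{Claude}
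\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(t-1)$-transform is known to send LLT polynomials to chromatic
quasi-symmetric functions for unit interval graphs and, in commuting variables,
for interval graphs. We compute the transform of the noncommutative LLT
polynomial of every graph, directed or not. The relation holds exactly for
chordal graphs labelled by a perfect elimination ordering. In noncommuting
variables, no other statistics on colorings can extend it to a graph which is
not chordal.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An identity of Carlsson and Mellit \cite{CM} expresses the chromatic
quasi-symmetric function \cite{SW} of a Dyck graph (or natural unit interval
graph) $G$ on $n$ vertices through a unicellular LLT polynomial \cite{LLT,HHL}:
\begin{equation}\label{eq:CM}
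\X_G(t,X)=(t-1)^{-n}\,\LLT_G(t,X(t-1)).
\end{equation}
Novelli and Thibon \cite{NT} have lifted it to the algebra $\WQSym$ of word
quasi-symmetric functions. For a coloring $u$ of the vertex set $[n]$, let
$\asc_G(u)$ count the edges $\{i<j\}$ with $u_i<u_j$, and put
\begin{equation}\label{eq:def}
\bLLT_G=\sum_{u\in\PW_n}t^{\asc_G(u)}\M_u,\qquad
\XX_G=\sum_{u\in\PC(G)}t^{\asc_G(u)}\M_u,
\end{equation}
where $\PW_n$ is the set of packed words of length $n$ and $\PC(G)$ is the
subset of proper colorings. The commutative images of these are $\LLT_G$ and
$\X_G$. The main theorem of \cite{NT} says that, for a Dyck graph,
\begin{equation}\label{eq:NC}
\XX_G(A)=(t-1)^{-n}\,\bLLT_G(A(t-1)).
\end{equation}

Both sides make sense for any graph. D'Adderio, Riccardi and Siconolfi
\cite{DRS} have extended the commutative identity, in an equivalent form, to
interval graphs, and this is the widest class that we have found in the
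literature. On the other hand, Alexandersson and Panova \cite{AP} observed that
it breaks down for circular arc digraphs.

The purpose of this paper is to find the exact range of the identity, and what
replaces it outside this range. We show that for \emph{every} graph on $[n]$,
\begin{equation}\label{eq:intro}
\bLLT_G(A(q-1))=\sum_{u\in\PW_n}t^{\asc_G(u)}
\prod_{i=1}^n\bigl(q-t^{d_i(u)}\bigr)\,\M_u,
\end{equation}
where $d_i(u)$ is the number of neighbors $j>i$ of $i$ having the same color as
$i$. For Dyck graphs, such a product formula was obtained in \cite{NT2}.
Setting $q=t$ leads to the first main result (Theorem~\ref{th:iff}): each of
\eqref{eq:CM} and \eqref{eq:NC} holds if and only if $G$ is chordal and
$1,2,\ldots,n$ is a perfect elimination ordering. We then treat arbitrary
digraphs, which covers the circular case (Theorem~\ref{th:digraph}), and
arbitrary tuples of skew shapes (Corollary~\ref{cor:skew}).

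One could still hope that $\asc_G$ is merely the wrong statistic for the
remaining graphs. The second main result (Theorem~\ref{th:rigid}) rules this
out. If the exponents in the two sums \eqref{eq:def} are replaced by two
arbitrary integer statistics, then \eqref{eq:NC} can be satisfied if and only if
$G$ is chordal. Finally, Section~\ref{sec:basis} shows that nothing is gained by
replacing the $(t-1)$-transform by another linear map.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Word quasi-symmetric functions}

Our notation follows \cite{NT}. The ground field is $\KK={\mathbb Q}(q,t)$, and
$[m]_t=1+t+\cdots+t^{m-1}$.

A word $u=u_1\cdots u_n$ is \emph{packed} if its set of letters is $[r]$ for
some $r=\max(u)$. We identify it with the set composition $B_1|\cdots|B_r$ of
$[n]$, where $B_k=\{i\,|\,u_i=k\}$, and we write $B\in u$ when $B$ is one of
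these \emph{blocks}. For example, $2132$ is the set composition
$\{2\}|\{1,4\}|\{3\}$. Permutations are the words whose blocks are singletons.
The \emph{evaluation} of $u$ is the composition $\ev(u)=(|B_1|,\ldots,|B_r|)$.

Given an infinite totally ordered alphabet $A$ of noncommuting letters, $\M_u$
is the sum of the words over $A$ whose letters are in the same relative order as
those of $u$. The $\M_u$ form a basis of $\WQSym$, and the commutative image of
$\M_u$ is the monomial function $M_{\ev(u)}(X)$ of $\QSym$.

We write $u\succeq v$ if $u$ is obtained from $v$ by replacing each block $B$ by
a set composition $u|_B$ of $B$. If $G_B$ denotes the subgraph induced on $B$,
with the inherited order on its vertices, then
\begin{equation}\label{eq:ascsplit}
\asc_G(u)=\asc_G(v)+\sum_{B\in v}\asc_{G_B}(u|_B)\qquad(u\succeq v).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
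\section{Transformations of alphabets}

\subsection{The $(q-1)$-transform}

A virtual alphabet $T$ is specified by the scalars $M_I(T)$. It acts on $\WQSym$
as follows \cite[Sec.~3.2]{NT}. If $F=\sum_uf(u)\M_u$, then
\begin{equation}\label{eq:AT}
F(AT)=\sum_v\Bigl(\sum_{u\succeq v}f(u)\prod_{B\in v}M_{\ev(u|_B)}(T)\Bigr)\M_v .
\end{equation}
This lifts the transformation $X\mapsto XT$ of $\QSym$. For $F$ of degree $n$,
the coefficient of $\M_{1^n}$ in \eqref{eq:AT} is
$F(T):=\sum_uf(u)M_{\ev(u)}(T)$. Observe that \eqref{eq:AT} is compatible with
any relabelling of $[n]$.

We need two alphabets. For $I=(i_1,\ldots,i_r)$,
\begin{equation}\label{eq:alph}
M_I\Bigl(\frac1{q-1}\Bigr)=\prod_{k=1}^r\frac1{q^{i_1+\cdots+i_k}-1},\qquad
M_I(q-1)=(-1)^{r-1}(q^{i_r}-1).
\end{equation}
For real $q>1$, the first one is the ordered alphabet $\cdots<q^{-2}<q^{-1}$.
The corresponding transform is written $F\bigl(\frac{A|}{|q-1}\bigr)$ in
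\cite{NT}, where $F(A(q-1))$ is defined as its inverse. The values displayed in
the arXiv version of \cite{NT} differ from \eqref{eq:alph} by a sign and by a
reversal of $I$, so we include the verification.

\begin{lemma}\label{lem:inverse}
The two transformations defined by \eqref{eq:alph} are mutually inverse.
\end{lemma}

\Proof
Apply to $\M_u$ the second transformation and then the first. The coefficient of
$\M_v$, for $u\succeq v$, is $\prod_{B\in v}c(\ev(u|_B))$, where
\[
c(I)=\sum_{I=I_1\cdots I_p}M_{(|I_1|,\ldots,|I_p|)}\Bigl(\frac1{q-1}\Bigr)
\prod_kM_{I_k}(q-1).
\]
Isolating $I_p$ gives
$(q^{|I|}-1)c(I)=M_I(q-1)+\sum_{I=JK}c(J)M_K(q-1)$, with $J$ and $K$ nonempty.
Hence $c(I)=1$ if $I$ has one part. Otherwise, by induction, the right-hand side
is $M_I(q-1)+M_{(i_2,\ldots,i_r)}(q-1)=0$. So the composite is the identity, and
the homogeneous components are finite dimensional.
\qed

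\subsection{A product formula}

Choose scalars $\alpha_{ij},\beta_{ij}$ for $1\le i<j\le n$, and set
\begin{equation}
w_{ij}(u)=\begin{cases}\alpha_{ij}&\text{if $u_i<u_j$,}\\
\beta_{ij}&\text{if $u_i\ge u_j$,}\end{cases}
\qquad w(u)=\prod_{i<j}w_{ij}(u).
\end{equation}

\begin{proposition}\label{prop:product}
Let $W=\sum_{u\in\PW_n}w(u)\M_u$. The coefficient of $\M_v$ in $W(A(q-1))$ is
\begin{equation}\label{eq:product}
\prod_{\substack{i<j\\ v_i\ne v_j}}w_{ij}(v)\ \prod_{i=1}^n
\Bigl(q\prod_{\substack{j>i\\ v_j=v_i}}\beta_{ij}
-\prod_{\substack{j>i\\ v_j=v_i}}\alpha_{ij}\Bigr).
\end{equation}
\end{proposition}

\Proof
If $u\succeq v$ and $v_i\ne v_j$, then $w_{ij}(u)=w_{ij}(v)$. The inner sum of
\eqref{eq:AT} therefore factors over the blocks of $v$, and we may assume that
$v=1^n$. Put $a_i=\prod_{j>i}\alpha_{ij}$, $b_i=\prod_{j>i}\beta_{ij}$, and
\[
\pi(B)=\prod_{i\in B}b_i\prod_{i\notin B}(-a_i)\qquad(B\subseteq[n]).
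\]
Since $a_n=b_n=1$, we have $\sum_B\pi(B)=\prod_i(b_i-a_i)=0$.

We show by induction on $n$ that
\begin{equation}\label{eq:minusone}
\sum_{u\in\PW_n}(-1)^{\max(u)}w(u)=(-1)^n\prod_{i<j}\alpha_{ij},
\end{equation}
the case $n=0$ being trivial. Consider the words whose last block is a given
nonempty set $B$. A pair $i<j$ has weight $\beta_{ij}$ if $i\in B$, and weight
$\alpha_{ij}$ if $i\notin B$ and $j\in B$. The other pairs lie in
$[n]\setminus B$, where the induction hypothesis applies. So the sum of
$(-1)^{\max(u)-1}w(u)$ over these words is $\pi(B)$. The left-hand side of
\eqref{eq:minusone} is then $-\sum_{B\ne\emptyset}\pi(B)=\pi(\emptyset)$, as
required.

The same grouping by last blocks now gives, by \eqref{eq:alph},
\[
W(q-1)=\sum_B(q^{|B|}-1)\pi(B)=\prod_i(qb_i-a_i).
\]
\qed

This calculation can be seen as a two-letter case of the superization method of
\cite{HHL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
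\section{Chordal graphs}

All graphs are simple. A graph is \emph{chordal} if it has no induced cycle of
length at least $4$.

\begin{definition}
A graph on $[n]$ is \emph{perfectly labelled} if, for each vertex $i$, the
neighbors of $i$ which are larger than $i$ form a clique.
\end{definition}

In other words, $1,\ldots,n$ is a perfect elimination ordering. A graph has such
a labelling if and only if it is chordal \cite{FG}. The property passes to
induced subgraphs.

We call $G$ an \emph{interval graph} if the smaller neighbors of each vertex $j$
form a possibly empty interval $[k_j,j-1]$. These are the graphs of \cite{DRS},
with the labels reversed. They are perfectly labelled, and they include the Dyck
graphs. For $n=4$, there are $14$ Dyck graphs, $24$ interval graphs and $39$
perfectly labelled graphs. In general there are $n!$ interval graphs, against at
least $2^{\lfloor n^2/4\rfloor}$ perfectly labelled ones: join an independent
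set of small vertices in any way to a clique of large ones.

\begin{lemma}\label{lem:one}
A perfectly labelled graph with at least one edge has a vertex with exactly one
larger neighbor.
\end{lemma}

\Proof
Take the largest vertex having a larger neighbor. If it had two of them, they
would be adjacent, and the smaller of the two would contradict maximality.
\qed

The proof of \eqref{eq:NC} in \cite{NT} rests on the evaluation of
\begin{equation}
g_G(t):=(t-1)^n\,\X_G\Bigl(t,\frac1{t-1}\Bigr),
\end{equation}
which is shown to be $1$ for Dyck graphs by means of a Mahonian statistic. This
is the equality case of a general inequality.

\begin{proposition}\label{prop:ineq}
For any graph $G$ on $[n]$ and any real $t>1$, we have $g_G(t)\ge1$, with
equality if and only if $G$ is perfectly labelled.
\end{proposition}

\Proof
Evaluating on the alphabet $\cdots<t^{-2}<t^{-1}$, we get
\[
g_G(t)=\sum_kt^{\#\{\{i<j\}\in E(G)\,|\,k_i>k_j\}}\prod_{i=1}^n(t-1)t^{-k_i},
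\]
a convergent sum over the proper colorings $k:[n]\to\NN^*$. Fix
$k_2,\ldots,k_n$, and let $K$ be the set of colors of the neighbors of $1$.
The factors involving $k_1$ sum to at least
\[
\sum_{k_1\notin K}(t-1)\,t^{-k_1+|K\cap[1,k_1]|},
\]
with equality if and only if these neighbors have pairwise distinct colors. The
displayed sum is $1$, because $k\mapsto k-|K\cap[1,k]|$ is a bijection from
$\NN^*\setminus K$ onto $\NN^*$.

Let $G'$ be $G$ with the vertex $1$ removed. We obtain $g_G(t)\ge g_{G'}(t)$,
with equality if and only if no proper coloring of $G'$ repeats a color on the
neighbors of $1$, that is, if and only if these form a clique. The result
follows by induction.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The transform of noncommutative LLT polynomials}

\subsection{Arbitrary graphs}

\begin{theorem}\label{th:all}
Formula \eqref{eq:intro} holds for every graph $G$ on $[n]$. In particular,
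\begin{equation}\label{eq:defect}
\frac{\bLLT_G(A(t-1))}{(t-1)^n}=\XX_G+\sum_{u\notin\PC(G)}t^{\asc_G(u)}
\prod_{i:\,d_i(u)>0}\bigl(-t\,[d_i(u)-1]_t\bigr)\,\M_u .
\end{equation}
Thus, the transform eliminates a coloring $u$ if and only if $d_i(u)=1$ for some
$i$.
\end{theorem}

\Proof
In Proposition~\ref{prop:product}, take $(\alpha_{ij},\beta_{ij})=(t,1)$ on the
edges and $(1,1)$ on the other pairs. This gives \eqref{eq:intro}. Then set
$q=t$, and note that $u$ is proper exactly when all the $d_i(u)$ vanish.
\qed

For example, for the graph with edges $\{1,2\}$ and $\{1,3\}$,
\begin{equation}\label{eq:fork}
(t-1)^{-3}\,\bLLT_G(A(t-1))=\XX_G-t\,\M_{111},
\end{equation}
so that $g_G(t)=1+t(t-1)^2/[3]_t$.

\begin{theorem}\label{th:iff}
For a graph $G$ on $[n]$, the following are equivalent:
\begin{enumerate}
\item $G$ is perfectly labelled;
\item the noncommutative identity \eqref{eq:NC} holds, that is,
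$(t-1)^n\,\XX_G\bigl(\frac{A|}{|t-1}\bigr)=\bLLT_G(A)$;
\item the commutative identity \eqref{eq:CM} holds;
\item $g_G(t)=1$ for at least one real number $t>1$.
\end{enumerate}
\end{theorem}

\Proof
Assume (1). An improper coloring $u$ has a block $B$ containing an edge, and
Lemma~\ref{lem:one} applied to $G_B$ yields a vertex with $d_i(u)=1$. Hence (2)
follows from Theorem~\ref{th:all}, its two forms being equivalent by
Lemma~\ref{lem:inverse}. Taking commutative images gives (3). If (3) holds,
apply the inverse transform and extract the coefficient of $M_n$: this gives
$g_G=1$. Finally, (4) implies (1) by Proposition~\ref{prop:ineq}.
\qed

For example, \eqref{eq:NC} holds for every rooted tree in which each vertex has a
smaller label than its parent.

\begin{note}{\rm
At $t=1$, the coefficient of $\M_u$ in \eqref{eq:defect} is
$\prod_i(1-d_i(u))$. Summing it over all colorings with $m$ colors gives
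$\prod_i(m-d_i)$, where $d_i$ is the number of larger neighbors of $i$. Hallam
and Sagan \cite{HS} have shown that this product, which counts increasing
spanning forests with signs, is the chromatic polynomial exactly for perfect
labellings. Theorem~\ref{th:iff} is thus a $t$-analogue of their result.
}
\end{note}

\subsection{Directed graphs}

Let $D$ be a digraph on $[n]$ with arc set $E$. Loops and repeated arcs are
excluded, but opposite arcs are allowed. As in \cite{El,AP}, $\asc_D(u)$ counts
the arcs $i\to j$ with $u_i<u_j$, and we define $\bLLT_D$ and $\XX_D$ by
\eqref{eq:def}. A \emph{fork} is an induced subdigraph on three vertices whose
only arcs are $c\to a$ and $c\to b$. Up to relabelling, the digraphs with no
directed cycle and no fork are the perfectly labelled graphs, with each edge
directed towards its larger end.

For $F\subseteq E$, let $\sk(F)$ be the number of vertices from which no arc of
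$F$ starts. Set
\begin{equation}
\phi(D)=\sum_{F\subseteq E\ \text{acyclic}}(-1)^{n-\sk(F)}(t-1)^{|F|+\sk(F)-n}.
\end{equation}
This is a polynomial in $t$, since $|F|\ge n-\sk(F)$.

\begin{theorem}\label{th:digraph}
For every digraph $D$ on $[n]$,
\begin{equation}\label{eq:digraph}
(t-1)^{-n}\,\bLLT_D(A(t-1))=\sum_{u\in\PW_n}t^{\asc_D(u)}
\prod_{B\in u}\phi(D_B)\,\M_u .
\end{equation}
Each of the identities \eqref{eq:CM} and \eqref{eq:NC} holds for $D$ if and only
if $D$ has no directed cycle and no fork.
\end{theorem}

\Proof
Equation \eqref{eq:ascsplit} is also valid for digraphs, so for
\eqref{eq:digraph} it suffices to compute $\bLLT_D(t-1)$. We use the expansion
over subsets of arcs, familiar from \cite{AB}:
\[
\bLLT_D=\sum_{F\subseteq E}(t-1)^{|F|}W_F,
\]
where $W_F$ is the sum of the $\M_u$ such that $u$ increases strictly along each
arc of $F$. If $F$ contains a directed cycle, then $W_F=0$. Otherwise, relabel so
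that the arcs of $F$ go upwards, and apply Proposition~\ref{prop:product} with
weights $(1,0)$ on $F$ and $(1,1)$ elsewhere. We get
$W_F(t-1)=(-1)^{n-\sk(F)}(t-1)^{\sk(F)}$, whence \eqref{eq:digraph}.

If $D$ has no directed cycle and no fork, both identities hold by
Theorem~\ref{th:iff}. In that case, $\phi(D)$ is $1$ if $E$ is empty and $0$
otherwise. For a fork, $\phi=-t$ by \eqref{eq:fork}. For a directed cycle of
length $k\ge2$, the acyclic sets are the $F\ne E$, and $\sk(F)=k-|F|$, so that
$\phi=(-1)^{k-1}$.

Now suppose that $D$ has a directed cycle or a fork. We show that even
\eqref{eq:CM} fails. A shortest directed cycle is induced, so some set of
vertices induces a directed cycle or a fork. Let $\mathcal B$ be the family of
such sets of minimal size $k$. In the commutative image of the difference between
\eqref{eq:digraph} and $\XX_D$, add the coefficients of $M_{(k,1^{n-k})}$ and of
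$M_{(1^{n-k},k)}$. The result is
\[
R(t)=\sum_{B\in\mathcal B}\phi(D_B)P_B(t).
\]
Here $P_B$ is the sum of $t^{\asc_D(u)}$ over the words made of the block $B$
followed by singletons, plus the same sum with $B$ placed last. In particular
$P_B(1)=N:=2\,(n-k)!$.

If $k\ne3$, all the $D_B$ are cycles of length $k$, and $R(1)\ne0$. If $k=3$, let
$\mathcal B$ consist of $f$ forks and $c$ cycles. Reversing the order of the
blocks shows that $P_B(t)=t^{|E|-e}P_B(1/t)$, where $e$ is the number of arcs of
$D_B$. Hence $P_B'(1)=N(|E|-e)/2$, and
\[
R(1)=N(c-f),\qquad R'(1)=\tfrac N2\bigl(c\,(|E|-3)-f\,|E|\bigr).
\]
These cannot both vanish, since $c+f>0$.
\qed

For example, for the directed cycle $C_n$,
\begin{equation}\label{eq:cycle}
(t-1)^{-n}\,\bLLT_{C_n}(A(t-1))=\XX_{C_n}+(-1)^{n-1}\M_{1^n}.
\end{equation}

\subsection{Special case: skew shapes}

Proposition~\ref{prop:product} also applies to LLT polynomials which are not
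unicellular. Let $\nu=(\nu^1,\ldots,\nu^k)$ be a tuple of skew diagrams, drawn in
French notation, with $n$ cells in all. Give the cell of $\nu^r$ in column $x$
and row $y$ the shifted content $\gamma=k(x-y)+r$. Number the cells so that
$\gamma_1\le\cdots\le\gamma_n$, and let $G$ be the graph whose edges are the
pairs with $0<\gamma_j-\gamma_i<k$.

Call a packed filling $u$ of $\nu$ \emph{decreasing} if it weakly decreases from
left to right and from bottom to top. Let $\bLLT_\nu=\sum t^{\asc_G(u)}\M_u$, the
sum being over the decreasing fillings which are strict in columns. Its
commutative image is the LLT polynomial of $\nu$ in the form of \cite{HHL}: we
have only reversed the alphabet, and that polynomial is symmetric.

\begin{corollary}\label{cor:skew}
Let $\hor(u)$ and $\ver(u)$ count the pairs of horizontally, respectively
vertically, adjacent cells with equal entries. Then
\[
\bLLT_\nu(A(t-1))=\sum_u(-1)^{\ver(u)}\,t^{\asc_G(u)+\hor(u)}\,
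(t-1)^{n-\hor(u)-\ver(u)}\,\M_u,
\]
where $u$ runs over the decreasing fillings which are proper colorings of $G$ and
contain no constant $2\times2$ square.
\end{corollary}

\Proof
Take $(\alpha_{ij},\beta_{ij})=(0,1)$ if $j$ is just to the right of $i$, and
$(1,0)$ if $j$ is just below $i$. In both cases $\gamma_j=\gamma_i+k$. Take
$(t,1)$ on the edges of $G$ and $(1,1)$ elsewhere. Then $W=\bLLT_\nu$.

In the coefficient \eqref{eq:product} of $\M_u$, the first product is
$t^{\asc_G(u)}$ if $u$ is decreasing, and $0$ otherwise. At $q=t$, the factor
attached to $i$ is
\[
t,\qquad -t^{d_i(u)},\qquad 0,\qquad\text{or}\qquad t-t^{d_i(u)},
\]
according as the block of $i$ contains the cell to its right only, the cell below
it only, both, or neither. The third case occurs for some $i$ exactly when $u$
has a constant $2\times2$ square. Suppose that it has none, so that the cells of a
block have distinct shifted contents. If $u$ is proper, we get the stated
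coefficient.

If $u$ is not proper, choose $i$ with $d_i(u)>0$ and $\gamma_i$ maximal, and let
$j>i$ be a neighbor of $i$ in its block. Any other cell $j'$ of this block with
$\gamma_i<\gamma_{j'}\le\gamma_i+k$ would be adjacent to $j$ in $G$, contradicting
maximality. So $i$ is in the fourth case with $d_i(u)=1$, and its factor
vanishes.
\qed

We claim no novelty for the commutative image of this corollary. For one shape it
is Ram's rule for Hecke algebra characters \cite{Ram}, and signed formulas of
this kind for LLT polynomials are developed in \cite{HHL,BHMPS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other statistics}

In this section the labelling of $G$ plays no role. We shall prove the following.

\begin{theorem}\label{th:rigid}
Let $G$ be a graph on $[n]$. There exist maps $s:\PW_n\to\ZZ$ and
$s':\PC(G)\to\ZZ$ such that
\begin{equation}\label{eq:ss}
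(t-1)^{-n}\sum_{u\in\PW_n}t^{s(u)}\M_u(A(t-1))=\sum_{u\in\PC(G)}t^{s'(u)}\M_u(A)
\end{equation}
if and only if $G$ is chordal. If moreover $s'$ is the restriction of $s$, then
$s-\asc_D$ is constant for some orientation $D$ of $G$ with no directed cycle and
no fork.
\end{theorem}

There do exist solutions in which $s$ and $s'$ disagree. For example, with two
isolated vertices, the normalized transform sends $t\M_{11}+t^2\M_{12}+\M_{21}$ to
$\M_{11}+t^2\M_{12}+\M_{21}$.

\subsection{Local relations}

Assume \eqref{eq:ss}. Put $L(u)=t^{s(u)}$, and let $Y(u)$ be $t^{s'(u)}$ if $u$
is proper and $0$ otherwise. By \eqref{eq:AT} and \eqref{eq:alph},
\begin{equation}\label{eq:local}
(t-1)^{n-\max(v)}Y(v)=\sum_{u\succeq v}L(u)
\prod_{B\in v}(-1)^{\max(u|_B)-1}\,[\ell(u|_B)]_t,
\end{equation}
where $\ell$ denotes the size of the last block. We are free to add the same
constant to $s$ and $s'$.

Below, we display only some consecutive blocks of a set composition, as in
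$ab|c$. The blocks which are not displayed are singletons, kept in fixed
positions.

\begin{lemma}\label{lem:wall}
If $a$ and $b$ are adjacent, then $\{s(a|b),s(b|a)\}=\{s(ab),s(ab)+1\}$.
Otherwise, $s(a|b)-s(b|a)\in\{0,\pm2\}$, and $s(ab)$ and $s'(ab)$ are
respectively the mean and the minimum of $s(a|b)$ and $s(b|a)$.
\end{lemma}

\Proof
Equation \eqref{eq:local} reads
\begin{equation}\label{eq:wall}
(t-1)Y(ab)=(t+1)L(ab)-L(a|b)-L(b|a).
\end{equation}
For an edge, $Y(ab)=0$ and the claim is clear. Otherwise, with $p=s(ab)$ and
$p'=s'(ab)$, we have $L(a|b)+L(b|a)=t^{p+1}+t^p+t^{p'}-t^{p'+1}$. Hence either
$p'=p$ and this sum is $2t^p$, or $p'=p-1$ and it is $t^{p+1}+t^{p-1}$.
\qed

\begin{lemma}\label{lem:square}
The difference $s(a|b)-s(b|a)$ depends only on $a$, $b$ and the set $S$ of
vertices placed before them.
\end{lemma}

\Proof
It suffices to show that the difference is unchanged when two other consecutive
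vertices $c,d$ are exchanged. Let $v$ be the word in which $ab$ and $cd$ are
blocks. Write the values of $s$ on the four permutations refining $v$ as
$m+xp+yr+xy\theta$, where $x,y=\pm1$ record the orders of the two pairs. We must
show that $\theta=0$.

Let $\epsilon_1$ be $0$ if $ab$ is an edge and $1$ otherwise, and define
$\epsilon_2$ likewise for $cd$. By Lemma~\ref{lem:wall}, on the four words
obtained by splitting just one block of $v$, the values of $s$ are
$m\pm p+(\epsilon_2-1)/2$ and $m\pm r+(\epsilon_1-1)/2$. Put $t=e^h$ and
$z=s(v)-m+1$. After division by $t^m$, the right-hand side of \eqref{eq:local} is
\begin{multline*}
4e^{zh}\cosh^2\tfrac h2
-4\cosh\tfrac h2\,\bigl(e^{\epsilon_2h/2}\cosh ph+e^{\epsilon_1h/2}\cosh rh\bigr)
+\sum_{x,y}e^{(xp+yr+xy\theta)h}\\
=(4z-2\epsilon_1-2\epsilon_2)\,h
+\Bigl(2z^2-\frac{\epsilon_1^2+\epsilon_2^2}2+2\theta^2\Bigr)h^2+O(h^3).
\end{multline*}
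The left-hand side is $\epsilon_1\epsilon_2h^2+O(h^3)$. The first order gives
$z=(\epsilon_1+\epsilon_2)/2$, and the second order then gives $\theta=0$.
\qed

Denote this difference by $\delta_S(a,b)$. For a fixed $S$, orient each edge
disjoint from $S$ by setting $a\to b$ when $\delta_S(a,b)=1$.

Let $T$ be a set of three vertices disjoint from $S$. We say that $T$ is
\emph{standard} at $S$ if, on the six orderings of $T$ placed just after $S$, the
statistic $s$ differs by a constant from the number of ascents of this
orientation of $G_T$. In that case $\delta_S$ vanishes on the non-edges of $T$,
and $\delta_{S\cup\{z\}}(x,y)=\delta_S(x,y)$ whenever $T=\{x,y,z\}$.

\begin{lemma}\label{lem:hexagon}
Let $T=\{a,b,c\}$ be disjoint from $S$.
\begin{enumerate}
\item If $G_T$ is a path with middle vertex $c$ and one arrow leaves $c$, then
the other arrow enters $c$, and $T$ is standard.
\item If the only edge of $G_T$ is $b\to a$ and $\delta_S(a,c)=0$, then $T$ is
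standard.
\item If $\delta_S$ vanishes on all the non-edges of $T$, then $T$ is standard.
\end{enumerate}
\end{lemma}

\Proof
Write \eqref{eq:local} for the block $T$, and use \eqref{eq:wall} on the three
words $x|yz$. This gives
\begin{equation}\label{eq:hex}
[3]_t\,L(T)=\sum L(xy|z)+(t-1)\sum Y(x|yz)+(t-1)^2\,Y(T),
\end{equation}
each sum having three terms. We consider the four possibilities for $G_T$, using
Lemma~\ref{lem:wall} throughout.

\smallskip
\emph{A path with middle vertex $c$.}
By symmetry, we may assume that $s(c|a|b)=0$ and $s(c|b|a)=2\xi$ with
$\xi\in\{0,1\}$, so that $Y(c|ab)=1$. Let $\lambda=s(ca|b)$, $\mu=s(cb|a)$ and
$\rho=s(ab|c)$. Then \eqref{eq:hex} reads
$[3]_tL(T)+1-t=t^\lambda+t^\mu+t^\rho$. This forces $s(T)\in\{-1,0,1\}$, and the
multiset $\{\lambda,\mu,\rho\}$ is one of
\[
\{-1,0,0\},\qquad\{0,0,2\},\qquad\{0,2,3\}.
\]
Moreover, $\lambda$ is $-1$ if $c\to a$ and $0$ otherwise, while $\mu$ is
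$2\xi-1$ if $c\to b$ and $2\xi$ otherwise.

If $c\to b$, then $\xi=0$ because $\mu\ne1$, and we may exchange $a$ and $b$. To
prove (1), we can therefore assume that $c\to a$. Then $\lambda=-1$ and
$\mu=\rho=0$, so that $b\to c$ and $\xi=0$. Hence $s(a|c|b)=-1$ and $s(b|c|a)=1$,
which gives $s(a|b|c)\in\{-2,0\}$ and $s(b|a|c)\in\{0,2\}$. These two numbers
have mean $\rho=0$ and differ by at most $2$, so both are $0$. Thus $T$ is
standard.

For (3), there remains the case $a\to c$, $b\to c$, $\delta_S(a,b)=0$. Here
$s(a|c|b)=1$, so that $\rho=s(a|b|c)=s(b|a|c)$ is $0$ or $2$. As $\lambda$, $\mu$
and $\rho$ are all even, the multiset is $\{0,0,2\}$. If $\rho=0$, then $\xi=1$
and $s(b|c|a)-s(b|a|c)=3$, which is impossible. So $\rho=2$ and $\xi=0$, and $T$
is standard.

\smallskip
\emph{A single edge $b\to a$, with $\delta_S(a,c)=0$.}
We may write
\begin{gather*}
s(a|b|c)=0,\qquad s(a|c|b)=s(c|a|b)=2\xi,\\
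s(b|a|c)=1,\qquad s(b|c|a)=1+2\eta,\qquad s(c|b|a)=1+2\zeta,
\end{gather*}
where $\xi,\eta\in\{0,\pm1\}$, $\zeta\in\{\xi,\xi-1\}$ and $|\zeta-\eta|\le1$.
Equation \eqref{eq:hex} becomes
\[
[3]_t\,L(T)=1+t^{2\xi}+t^{1+\eta+\zeta}
+(t-1)\bigl(t^{2\min(0,\xi)}+t^{1+2\min(0,\eta)}\bigr).
\]
Differentiating at $t=1$ gives $3s(T)=2\xi+\eta+\zeta$. This leaves for
$(\xi,\eta,\zeta)$ the values $(0,0,0)$, $(1,0,1)$, $(1,1,0)$ and $(-1,0,-1)$. For
the last three, the right-hand side is respectively $3t^2$, $3t^2$ and
$t^{-1}+2-t+t^2$, none of which is $[3]_t$ times a power of $t$. So
$\xi=\eta=\zeta=0$. This proves (2), and (3) for this graph.

\smallskip
\emph{No edge, with $\delta_S=0$ on all three pairs.}
After a shift, $s(x|y|z)=2m_z$ for three integers $m_a,m_b,m_c$ which differ by
at most $1$. Differentiating \eqref{eq:hex} at $t=1$ gives
$3s(T)=2(m_a+m_b+m_c)$, so the three integers are equal.

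\smallskip
\emph{A triangle.}
Now $[3]_tL(T)=\sum L(xy|z)$. After a shift, the three pairs
$\{s(x|y|z),s(y|x|z)\}$ are $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$. They sit on
alternate sides of the hexagon formed by the six orderings, and $s$ changes by
$\pm1$ along every side. The side joining the first pair to the third must carry
the values $1$ and $2$, and so the hexagon reads $0,1,2,3,2,1$. This is the
number of ascents of a transitive orientation, and $T$ is standard.
\qed

\subsection{From local to global}

\begin{lemma}\label{lem:global}
Suppose that $\delta_\emptyset$ vanishes on all the non-edges of $G$, and let $D$
be the orientation of $G$ defined by $\delta_\emptyset$. Then $s-\asc_D$ is
constant on $\PW_n$.
\end{lemma}

\Proof
By Lemma~\ref{lem:hexagon}(3) and induction on $|S|$, we have
$\delta_S=\delta_\emptyset$ on all the pairs disjoint from $S$. Any two
permutations are connected by exchanges of consecutive vertices, so $s-\asc_D$ is
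constant on permutations. We may assume that this constant is $0$.

We prove that $s(v)=\asc_D(v)$ by induction on $r=n-\max(v)$. The case $r=1$
follows from Lemma~\ref{lem:wall}. Let $r\ge2$, and let $Y_D(v)$ be the
coefficient of $\M_v$ in \eqref{eq:digraph}, which is a polynomial in $t$.
Equation \eqref{eq:local} also holds with $t^{\asc_D}$ and $Y_D$ in place of $L$
and $Y$. Subtracting the two versions and using the induction hypothesis, we find
\[
(t-1)^r\bigl(Y(v)-Y_D(v)\bigr)
=\bigl(t^{s(v)}-t^{\asc_D(v)}\bigr)\prod_{B\in v}[\,|B|\,]_t .
\]
The left-hand side vanishes to order at least $2$ at $t=1$. This forces
$s(v)=\asc_D(v)$.
\qed

\noindent{\it Proof of Theorem~\ref{th:rigid} -- }
If $G$ is chordal, relabel it perfectly and apply Theorem~\ref{th:iff}.

Suppose that \eqref{eq:ss} holds and that $G$ has an induced cycle of length
$k\ge4$. Consider only the words made of a set composition of this cycle,
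followed by the other vertices as singletons in a fixed order. On these words,
the equations \eqref{eq:local} are those of the cycle itself. So we may assume
that $G$ is this cycle.

Take $S=\emptyset$. By Lemma~\ref{lem:hexagon}(1), no vertex has two outgoing
arrows. As there are $k$ arrows, the orientation is a directed cycle $C_k$.
We claim that $\delta_\emptyset(a,c)=0$ whenever the directed path from $a$ to
$c$ has length $m$ with $2\le m\le k-2$. For $m=2$, this is again
Lemma~\ref{lem:hexagon}(1). If it holds for some $m<k-2$, let $b\to a$. Then $c$
is adjacent to neither $a$ nor $b$, and Lemma~\ref{lem:hexagon}(2) gives
$\delta_\emptyset(b,c)=0$, which is the claim for $m+1$.

Thus $\delta_\emptyset$ vanishes on all the non-edges, and by
Lemma~\ref{lem:global}, $s-\asc_{C_k}$ is constant. By \eqref{eq:cycle}, the
improper coloring $1^k$ then has a nonzero coefficient in the left-hand side of
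\eqref{eq:ss}, a contradiction.

Finally, let $G$ be arbitrary and let $s'$ be the restriction of $s$. On a
non-edge, the mean and the minimum in Lemma~\ref{lem:wall} coincide, so
$\delta_\emptyset$ vanishes there. By Lemma~\ref{lem:global}, $s-\asc_D$ is
constant for some orientation $D$. Then $D$ satisfies \eqref{eq:NC}, and
Theorem~\ref{th:digraph} shows that it has no directed cycle and no fork.
\qed

The proof uses the individual coefficients of the $\M_u$, and says nothing about
the commutative analogue of \eqref{eq:ss}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The interval graphs basis}\label{sec:basis}

It is proved in \cite{NT} that the $\XX_G$ of Dyck graphs are linearly
independent, even at $t=1$. For generic $t$, this family extends to a basis of
the span of all the $\XX_G$ satisfying \eqref{eq:NC}.

For each $u\in\PW_n$, there is a unique permutation $\sigma$ such that
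$u_i<u_j\Leftrightarrow\sigma_i<\sigma_j$ for all $i<j$. It is obtained by
standardizing $u$, numbering equal letters from right to left. Let $\HH_n$ be the
space of the sums $\sum_uf(u)\M_u$ in which $f(u)$ depends only on this
permutation. It has dimension $n!$, and is the mirror image of the space
$\FQSym_n$ of free quasi-symmetric functions. It contains $\bLLT_G$ for every
graph $G$ on $[n]$.

\begin{theorem}\label{th:basis}
The $\bLLT_G$ of the interval graphs on $[n]$ form a basis of $\HH_n$. The
$\XX_G$ of these graphs are linearly independent, and their span contains
$\XX_H$ if and only if the graph $H$ is perfectly labelled.
\end{theorem}

\Proof
Suppose that $\sum_Gc_G\,t^{\asc_G(\sigma)}=0$ for all $\sigma\in\SG_n$. Encode
an interval graph as a pair $(G',k)$, where $G'$ is its restriction to $[n-1]$
and $[k,n-1]$ is the neighborhood of $n$. Fix $\tau\in\SG_{n-1}$ and put
$c_k=\sum_{G'}c_{(G',k)}\,t^{\asc_{G'}(\tau)}$. The permutations whose first
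$n-1$ letters are in the same relative order as $\tau$ give the equations
\[
\sum_{k=1}^nc_k\,t^{\#\{j\in[k,n-1]\,|\,\tau_j\le p\}}=0\qquad(0\le p\le n-1).
\]
The difference of the equations for $p=\tau_i$ and $p=\tau_i-1$ is
\[
(t-1)\sum_{k\le i}c_k\,t^{\#\{j\in[k,n-1]\,|\,\tau_j<\tau_i\}}=0.
\]
Hence $c_1,\ldots,c_{n-1}$ vanish in turn, and then so does $c_n$. As $\tau$ is
arbitrary, all the $c_G$ vanish by induction on $n$. There are $n!$ interval
graphs, so we have a basis.

By Theorem~\ref{th:iff} and Lemma~\ref{lem:inverse}, the corresponding $\XX_G$
form a basis of the image of $\HH_n$ under the $(t-1)$-transform. This image
contains $\XX_H$ for all perfectly labelled $H$. Conversely, let
$\XX_H=(t-1)^{-n}F(A(t-1))$ with $F\in\HH_n$. By \eqref{eq:AT}, $F$ and $\XX_H$
have the same coefficients on permutations. These determine $F$, so that
$F=\bLLT_H$, and $H$ is perfectly labelled by Theorem~\ref{th:iff}.
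\qed

\begin{corollary}
Let $\Theta$ be any linear endomorphism of $\WQSym$ sending $\bLLT_G$ to $\XX_G$
for all interval graphs $G$. Then $\Theta(\bLLT_H)=\XX_H$ if and only if $H$ is
perfectly labelled.
\end{corollary}

\Proof
By Theorem~\ref{th:basis}, $\Theta$ agrees on $\HH_n$ with
$F\mapsto(t-1)^{-n}F(A(t-1))$, and Theorem~\ref{th:iff} applies.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AP} P. Alexandersson and G. Panova,
\emph{LLT polynomials, chromatic quasisymmetric functions and graphs with cycles},
Discrete Math. {\bf 341} (2018), 3453--3482.

\bibitem{AB} J. Awan and O. Bernardi,
\emph{Tutte polynomials for directed graphs},
J. Combin. Theory Ser. B {\bf 140} (2020), 192--247.

\bibitem{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. H. Seelinger,
\emph{Flagged LLT polynomials, nonsymmetric plethysm, and nonsymmetric Macdonald
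polynomials}, arXiv:2506.09015.

\bibitem{CM} E. Carlsson and A. Mellit,
\emph{A proof of the shuffle conjecture},
J. Amer. Math. Soc. {\bf 31} (2018), 661--697.

\bibitem{DRS} M. D'Adderio, R. Riccardi and V. Siconolfi,
\emph{Chromatic functions, interval orders and increasing forests},
Combinatorial Theory {\bf 5} (1) (2025), \#5.

\bibitem{El} B. Ellzey,
\emph{A directed graph generalization of chromatic quasisymmetric functions},
arXiv:1709.00454.

\bibitem{FG} D. R. Fulkerson and O. A. Gross,
\emph{Incidence matrices and interval graphs},
Pacific J. Math. {\bf 15} (1965), 835--855.

\bibitem{HHL} J. Haglund, M. Haiman and N. Loehr,
\emph{A combinatorial formula for Macdonald polynomials},
J. Amer. Math. Soc. {\bf 18} (2005), 735--761.

\bibitem{HS} J. Hallam and B. E. Sagan,
\emph{Factoring the characteristic polynomial of a lattice},
J. Combin. Theory Ser. A {\bf 136} (2015), 39--63.

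\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon,
\emph{Ribbon tableaux, Hall-Littlewood functions, quantum affine algebras, and
unipotent varieties}, J. Math. Phys. {\bf 38} (1997), 1041--1068.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon,
\emph{Noncommutative unicellular LLT polynomials},
J. Combin. Theory Ser. A {\bf 177} (2021), 105305; arXiv:1907.00077.

\bibitem{NT2} J.-C. Novelli and J.-Y. Thibon,
\emph{Noncommutative chromatic quasi-symmetric functions, Macdonald polynomials,
and the Yang-Baxter equation}, arXiv:2502.09072.

\bibitem{Ram} A. Ram,
\emph{A Frobenius formula for the characters of the Hecke algebras},
Invent. Math. {\bf 106} (1991), 461--488.

\bibitem{SW} J. Shareshian and M. L. Wachs,
\emph{Chromatic quasisymmetric functions},
Adv. Math. {\bf 295} (2016), 497--551.

\end{thebibliography}

\end{document}
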